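\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\lift}{\widetilde}

\begin{document}

\title[A polynomial bound on Pachner moves]{A polynomial bound on Pachner moves for geometric ideal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ideal triangulations, Pachner moves, hyperbolic knots, closed geodesics, recompression}

\begin{abstract}
We show that two geometric ideal triangulations of a cusped hyperbolic $3$-manifold, with $m$ tetrahedra in total, are related by at most $m^C$ Pachner moves, where $C$ is an absolute constant. The previous bound, due to Kalelkar and Raghunath, is exponential in $m$ and needs a lower bound on the dihedral angles. It follows that the equivalence problem for hyperbolic knots lies in NP when their complements are given by geometric ideal triangulations. We also bound, polynomially in $m$, the number of times an edge can spiral around a closed geodesic that meets the thick part.
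\end{abstract}

\maketitle

\section{Introduction}

One can decide whether two knots are equivalent, but it is not known how hard this is. By Gordon and Luecke \cite{GL}, the question amounts, up to mirror image, to whether their complements are homeomorphic. For hyperbolic $3$-manifolds, Kuperberg \cite{Kup} bounded the running time by a tower of exponentials of fixed height, and Scull \cite{Scu} gave an explicit tower in the closed case.

A more direct approach is to bound the number of local moves between two descriptions of the same object. The general bounds of Coward and Lackenby \cite{CL} for Reidemeister moves, and of Mijatovi\'c \cite{Mij} for Pachner moves, are towers whose height grows with the input. Lackenby \cite{Lac} has recently found a polynomial bound on Reidemeister moves, with a polynomial that depends on the link type.

More is known for geometric triangulations. Kalelkar and Phanse \cite{KP} treated closed manifolds, given a bound on edge lengths. For geometric ideal triangulations of a cusped manifold, with $m$ tetrahedra in total and all dihedral angles at least $\theta_0$, Kalelkar and Raghunath \cite{KR} obtained the bound
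\[
(2.8\times 10^{12})\,\frac{m^{11/2}}{(\sin\theta_0)^{12m+27/2}} .
\]
To our knowledge this has not been improved. Since $\theta_0\le\pi/3$, it is always at least exponential in $m$. The angle condition is also a real restriction: they show that for each $\theta_0$ some knot complements have no triangulation satisfying it, whereas a recent preprint of Ge \cite{Ge} shows that geometric ideal triangulations always exist. We remove the condition and make the bound polynomial.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $\tau_1$ and $\tau_2$ be geometric ideal triangulations of a complete orientable cusped hyperbolic $3$-manifold $M$, with $m$ tetrahedra in total. Then $\tau_1$ and $\tau_2$ are related by at most $m^C$ Pachner moves.
\end{theorem}

As in \cite{KR}, the intermediate triangulations are topological and may have material (non-ideal) vertices. We regard triangulations up to isotopy. No sublinear bound is possible, because a move changes the number of tetrahedra by at most three and the figure-eight knot complement has arbitrarily large geometric ideal triangulations \cite{DD}. We have not computed $C$, and we do not know the best exponent.

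The theorem speeds up the knot equivalence algorithm of \cite{KR}, which is doubly exponential and takes an angle bound as part of its input.

\begin{corollary}\label{np}
Given two triangulations that are promised to be geometric ideal triangulations of orientable cusped hyperbolic $3$-manifolds, the problem of deciding whether the manifolds are isometric lies in NP. It can be solved in time $2^{m^{O(1)}}$ from the gluing data alone. The same holds for equivalence, up to mirror image, of hyperbolic knots whose complements are given in this way.
\end{corollary}

The proof in \cite{KR} counts the cells of the overlay $\tau_1\cap\tau_2$. We do not bound this overlay. Instead we join each $\tau_i$ to a triangulation adapted to the thick part of $M$ by a short chain of triangulations, in which consecutive terms have small overlays. The chain comes from recording how the edges of $\tau_i$ cross the thick part as long words, and compressing these words. The compression is an adaptation of Je\.z's recompression method for word equations \cite{Jez}. Treating parallel normal discs in bulk is a familiar idea, see Agol, Hass and Thurston \cite{AHT}.

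The obstacle to compression is a high power of a subword, that is, an edge which spirals many times around a closed geodesic. On surfaces this really occurs, and fast simplification of triangulations has to allow powers of Dehn twists as single moves \cite{Bel}. In dimension three we can rule it out. Fix a Margulis number $\epsilon\le1$ for orientable hyperbolic $3$-manifolds.

\begin{theorem}\label{spiral}
Let $\tau$ be a geometric ideal triangulation of $M$ with at most $m$ tetrahedra, $m\ge2$. Consider a primitive closed geodesic of length $\ell$ that passes through a point of injectivity radius at least $\epsilon/40$. In $\H^3$, the orthogonal projection of any lifted edge of $\tau$ to any lift of this geodesic has length at most $m^C\ell$, where $C$ is an absolute constant.
\end{theorem}

In Section 2 we prove Theorem \ref{spiral} and construct the chain. In Section 3 we convert the chain into Pachner moves by the shelling method of \cite{Lic, KP, KR}, and deal with the cusps and Margulis tubes.

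\section{Spiralling edges and a chain of small common subdivisions}

Write $M=\H^3/\Gamma$, and let $\iota$ be twice the injectivity radius. This function is $2$-Lipschitz, and the components of $\{\iota<\epsilon\}$ are round tubes and cusp neighbourhoods. We add a vertex at each cusp and use the Klein model, so that geodesic simplices, ideal or not, are Euclidean simplices. A triangulation by such simplices is called \emph{linear}. We write $\beta K$ for a derived subdivision of $K$, and $\hat\sigma$ for its vertex in the simplex $\sigma$. The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants. A quantity is \emph{polynomial} if it is at most $m^C$. Constructions in covering spaces are equivariant, and we count orbits.

The first subsection provides two tools, one for building small triangulations and one for sweeping out a tube or a cusp. The second proves Theorem \ref{spiral}. The third triangulates the thick part and bounds the lengths and periodicity of the words read off by the edges. The fourth compresses these words (Theorem \ref{chain}).

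\subsection{Wall systems and sweeps}

Let $Q$ be either $M$ or the polyhedral solid torus of Lemma \ref{winding}, and let $\lift Q$ be its universal cover.

\begin{definition}
A \emph{wall system} $X\subset Q$ is the image of an invariant complex of convex polygons in $\lift Q$, with finitely many orbits, such that $X\supset\del Q$ and every component of $\lift Q\setminus\lift X$ has trivial stabiliser. Polygons may have vertices at the cusps. The \emph{size} of $X$ is the total number of sides of its polygons, for the most economical choice of complex.
\end{definition}

\begin{lemma}\label{walls}
\begin{enumerate}
\item A wall system of size $n$ lies in the $2$-skeleton of a linear triangulation with $n^{O(1)}$ tetrahedra.
\item If two linear triangulations have at most $n$ tetrahedra each, and their $2$-skeleta contain a common wall system, then they have a common linear subdivision with $O(n^2)$ tetrahedra.
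\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are at most $2n$ orbits of complementary components. A component $U$ has trivial stabiliser, so it is bounded by at most $2n$ polygons. Their planes cut $U$ into $O(n^3)$ convex pieces. These are polytopes. When $Q=M$ this is because $U$ has finite volume, which also forces their ideal vertices to be cusp points. Cut each polygon of $X$ along the planes coming from its two sides, and insert every resulting vertex into all edges that contain it. The boundaries of the pieces now have matching cell structures, and we take the derived subdivision.

(2) A complementary component contains at most $n$ tetrahedra of each triangulation. So the overlay has at most $n^2$ orbits of $3$-cells, each a polytope with at most eight faces. Take its derived subdivision.
\end{proof}

\begin{definition}
A simplicial $3$-complex $W'$ is obtained from a subcomplex $W$ by \emph{shelling} if its other tetrahedra can be added one at a time, each meeting the union of what precedes it in exactly one, two or three faces. A ball is \emph{shellable} if it is obtained in this way from one tetrahedron. A \emph{necklace} is a solid torus made of a cyclic sequence of cones on $2$-spheres, in which consecutive cones meet in a disc and others are disjoint.
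\end{definition}

For a set $A$ of vertices of a simplicial triangulation $J$, let $N(A)$ be the union of their stars in $\beta J$. The next lemma is a form of Whitehead's regular neighbourhood argument \cite{Whi}. Here $J$ may have boundary.

\begin{lemma}\label{vertex}
Let $v\notin A$ be a material vertex of $J$. If the subcomplex of its link spanned by $A$ is contractible, then $N(A\cup\{v\})$ is obtained from $N(A)$ by shelling.
\end{lemma}

\begin{proof}
The star of $v$ in $\beta J$ is the cone on a sphere or a disc. It meets $N(A)$ in a regular neighbourhood of a contractible complex in this surface, hence in a disc $E$. A shelling of $E$ extends to a shelling of the surface, as is elementary in dimension two. Add the cones on the triangles in that order.
\end{proof}

Now let $V_r$, $r>0$, be the increasing family of closed horoballs about a cusp point, or of closed round tubes about the axis of a loxodromic. These are nested ellipsoids, which shrink to the \emph{core} (the cusp point or the axis) as $r\to0$. Fix one of them, $V$. Let $K$ be a linear triangulation of a neighbourhood of $V$ whose quotient by the stabiliser of the core is a finite simplicial complex. Assume that the cusp point is a vertex, or that the axis misses the $1$-skeleton. In the quotient, put
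\[
W(V)=N(\{\hat\sigma:\sigma\cap V\ne\emptyset\})\subset\beta^2K .
\]
Sweeping by convex sets to produce collapses is an idea of Adiprasito and Benedetti \cite{AB2}.

\begin{lemma}\label{sweep}
$W(V)$ is obtained by shelling from the star of the cusp, or from a necklace. In the second case the derived subdivisions can be chosen so that the core lies in the interior of the necklace.
\end{lemma}

\begin{proof}
For small $r$, the simplices that meet $V_r$ are those that meet the core. For a tube they form a cycle of triangles and tetrahedra, which gives the necklace. We choose their derived vertices on the axis. For a cusp $c$ they are the simplices containing $c$. Add their derived vertices in order of dimension. The earlier part of each link is a cone with apex $c$, so Lemma \ref{vertex} applies.

Now let $r$ grow. By strict convexity, any other simplex is first touched at a single point $x$. Let $\sigma$ be the simplex with $x$ in its relative interior. It lies in the tangent plane to $\del V_r$ at $x$. Let $L$ be the subcomplex of the link of $\sigma$ spanned by the vertices on or outside this plane. The simplices first touched at $x$ are exactly $\sigma$ and its joins with simplices of $L$. The complex $L$ is a deformation retract of a closed hemisphere. It is thus a contractible subcomplex of a sphere of dimension at most two, and so is collapsible. Hence the complex of untouched simplices changes by elementary collapses.

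When $\lambda'$ is collapsed through its free face $\lambda$, add $\hat\lambda$ and then $\hat\lambda'$. The earlier part of the first link is a sphere minus the open star of a vertex. That of the second is a cone with apex $\hat\lambda$. Lemma \ref{vertex} applies to both.
\end{proof}

\subsection{Upper bound on spiralling}

Let $\gamma\in\Gamma$ correspond to the geodesic in Theorem \ref{spiral}. It has translation length $\ell\ge\epsilon/20$ and rotation angle $\theta$. In this subsection orbits are orbits of $\langle\gamma\rangle$, and $\|\cdot\|$ is the distance to $2\pi\Z$. We first show that a long spiral forces $\theta$ to be close to a rational multiple of $2\pi$ with small denominator. We then show that for such $\theta$ a long spiral needs many tetrahedra.

Take homogeneous coordinates $(x_-,x_+,z)\in\R^2\times\C$ in which $\H^3=\{|z|^2<x_-x_+\}$ and the axis of $\gamma$ is $z=0$. On the larger convex set $x_\pm>0$, put
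\[
t=\tfrac12\log(x_+/x_-),\qquad Z=z/\sqrt{x_-x_+},\qquad \phi=\arg Z .
\]
Then $\H^3=\{|Z|<1\}$, the function $t$ is the projection to the axis, and $\gamma(t,Z)=(t+\ell,e^{i\theta}Z)$. We are free to add a constant to $t$. The level sets of $t$ are planes with affine coordinate $Z$, and the lines transverse to them are the curves $Z=ae^{-t}+be^t$.

An ideal vertex $u$ has coordinates $(t_u,e^{i\phi_u})$. For $t_u<t_v$, the edge $uv$ is
\begin{equation}\label{edge}
Z_{uv}(t)=\frac{\sinh(t_v-t)e^{i\phi_u}+\sinh(t-t_u)e^{i\phi_v}}{\sinh(t_v-t_u)},
\qquad |Z_{uv}(t)|\le e^{t_u-t}+e^{t-t_v}.
\end{equation}
We call $u$ its lower end and $v$ its upper end. Two edges with a common end differ by a constant times $\sinh(t-t_0)$, where $t_0$ is the level of that end. So if $t_u<t_w<t_v$ and $t_u+1\le t\le t_v-1$, the section of the face $uwv$ at level $t$ is a segment starting at $Z_{uv}(t)$, with
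\begin{equation}\label{section}
\text{direction } d=e^{i\phi_w}-Z_{uv}(t_w)\quad\text{and length at least }\tfrac12|d|e^{-|t-t_w|}.
\end{equation}

The \emph{label} of an ideal vertex $u$ is $\lfloor t_u/\ell\rfloor$. The \emph{span} of a simplex of $\lift\tau$ is the difference between its largest and smallest labels. Edges of large span pass close to the axis, so they fall into finitely many orbits. Let $\Lambda$ be the largest span. We must show that $\Lambda$ is polynomial, and may assume that it exceeds any given constant.

\begin{lemma}\label{special}
There is an absolute constant $R$ such that, after adding a suitable constant to $t$, the tetrahedra with span at least $R$ and at least three distinct labels fall into $O(m)$ orbits.
\end{lemma}

\begin{proof}
Add a constant chosen uniformly from $[0,\ell)$. A tetrahedron of this kind has a face $uwv$ with increasing labels and $t_v-t_u\ge(R-1)\ell$. There are $O(m)$ ordered faces modulo $\Gamma$. Fix one, and place it in the upper half-space with $u=0$, $v=\infty$, $|w|=1$. The $\langle\gamma\rangle$-orbits of its translates correspond to the $\Gamma$-translates of the oriented axis. If such an axis runs from $p_-$ to $p_+$, then its function $t$ is $\log|\zeta-p_-|-\log|\zeta-p_+|$ on the boundary, up to a constant. So $t_v-t_u$ is the length of the interval $I=[\log|p_-|,\log|p_+|]$. If $I$ is at distance $d\ge1$ from $0$, the same formula gives
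\[
\min(|t_w-t_u|,|t_v-t_w|)=O(e^{-d}).
\]
The three labels are therefore distinct with probability $O(e^{-d})$.

The intervals of two different axes overlap in length at most $2\ell+C$. Otherwise the axes stay within $\epsilon/1000$ of each other, in the same direction, for length $2\ell$. The first half of this stretch contains a point with $\iota\ge\epsilon/20$. The two conjugates of $\gamma$ move this point to points less than $\epsilon/20$ apart, so they are equal, and so are the axes.

For large $R$ it follows that, among the intervals of length at least $(R-1)\ell$, at most two contain $0$, the left ends are $\ell$ apart, and the right ends are $\ell$ apart. The probabilities thus sum to $O(1)$ for each ordered face.
\end{proof}

Fix an edge $e$ of span $\Lambda$. Call a tetrahedron \emph{special} if it is as in Lemma \ref{special}, or is a translate of one chosen tetrahedron containing $e$. Edges and faces of special tetrahedra are also called special. Let $n=O(m)$ bound the number of their orbits.

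\begin{lemma}\label{chords}
Let $\sigma$ be a face or tetrahedron of $\lift\tau$. Let $\alpha=\|\phi_1-\phi_2\|>0$, let $\eta\le\alpha/10$ and let $r>0$. Suppose that, for all $t$ in an interval of length $20\ell/\alpha$, the section of $\sigma$ at level $t$ contains a chord of the circle $|Z|=r$ that meets the relative interior of $\sigma$, and whose ends have arguments within $\eta$ of $\phi_1$ and $\phi_2$. Then $\|q\theta\|\le2\eta$ for some integer $1\le q\le20/\alpha$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, $\|q\theta\|\le\alpha/2$ for some such $q$. At some level, both $\sigma$ and $\gamma^q\sigma$ contain chords, with the arguments of the second shifted by $q\theta$. If $\|q\theta\|>2\eta$, their ends alternate around the circle. The chords then cross, so the relative interiors of $\sigma$ and $\gamma^q\sigma$ meet. This is impossible.
\end{proof}

\begin{lemma}\label{rational}
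Let $D=\lceil C_1(n+\log\Lambda)\rceil$, where $C_1$ is a large absolute constant. If $\Lambda>1000n^2D$, then $\|q\theta\|\le70q/\Lambda$ for some integer $1\le q\le n^2D$.
\end{lemma}

\begin{proof}
Special edges have at most $n$ different spans. So there is $\Delta\in\{0,D,\dots,nD\}$ such that none of these spans lies in $[\Lambda-\Delta-D,\Lambda-\Delta)$. Call an edge \emph{heavy} if its span is at least $\Lambda-\Delta$.

Since no span exceeds $\Lambda$, two heavy edges of a face share their lower ends or their upper ends. In particular no face has three heavy edges. The labels of the two unshared ends differ by at most $\Delta$, and are equal unless the face is special.

Call a face $uwv$ a \emph{leg} if $uv$ is its only heavy edge. The label of $w$ then lies strictly between those of $u$ and $v$. So a leg is special, and the choice of $\Delta$ gives
\begin{equation}\label{inside}
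t_u+D\ell\le t_w\le t_v-D\ell .
\end{equation}
Join two heavy edges when they lie in a common face, and let $\mathcal H$ be the component of the resulting graph that contains $e$.

\emph{Case 1: $\mathcal H$ is finite.} Its stabiliser is trivial, so the faces incident to its heavy edges lie in distinct orbits. Hence it has at most $n$ legs, and the labels of lower ends, and of upper ends, differ from those of $e$ by at most $n\Delta<\Lambda/1000$. So all its heavy edges cross one generic level plane.

In this plane $\mathcal H$ appears as a connected graph with straight edges. By \eqref{edge}, \eqref{section} and \eqref{inside}, each leg appears as a segment leaving a vertex of the graph, with argument $\phi_w+O(e^{-D\ell})$. The angles between consecutive segments at a vertex are less than $\pi$. So for any generic direction, the vertex furthest in that direction has a leg with positive component in that direction, and this leg lies in the unbounded face of the graph. Thus the directions of the legs in the unbounded face do not lie in a half-plane. Going around this face, some two consecutive legs make an angle of at least $1/n$.

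Consecutive legs lie in a common tetrahedron. Let $w,w'$ be the middle vertices of our two legs, so that $\alpha=\|\phi_w-\phi_{w'}\|\ge1/(2n)$. Let $u,v$ be the lowest and highest vertices of the tetrahedron. Then \eqref{inside} holds for both $w$ and $w'$.

Put $h=(t_v-t_u)/2$, and let $t$ be within $D\ell/4$ of $t_u+h$. Then $|Z_{uv}(t)|\le2e^{-h+D\ell/4}$, while the sections of $uwv$ and $uw'v$ have length at least $\frac14e^{-h+3D\ell/4}$. They therefore cross the circle of radius $e^{-h+D\ell/2}$ at arguments within $O(e^{-D\ell/4})$ of $\phi_w$ and $\phi_{w'}$. The chord between these crossings passes through the interior of the tetrahedron. For large $C_1$, Lemma \ref{chords} gives $q\le40n$ with $\|q\theta\|\le1/\Lambda$.

\emph{Case 2: $\mathcal H$ is infinite.} There are finitely many orbits of heavy edges. Take a shortest path in $\mathcal H$ that joins some heavy edge $e_0$ to a translate $\gamma^qe_0$ with $q\ge1$. By minimality its faces lie in distinct orbits. So the label of the lower end varies by at most $n\Delta$ along it, and $q\le n\Delta\le n^2D$.

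The translates of this path form a periodic path $(e_j)_{j\in\Z}$. Let $u_j$ be the lower end of $e_j$, and let $f_j$ be the face containing $e_j$ and $e_{j+1}$. Put $S=\Lambda\ell$. Each $e_j$ projects to an interval of length between $0.99S$ and $1.01S$, and $t_{u_j}$ varies by at most $0.01S$ within a period. Write $e_j$ as $Z=a_je^{-t}+b_je^t$. By \eqref{edge}, $|a_j|$ and $|b_j|$ are within a factor $2$ of $e^{t}$ at the lower end and $e^{-t}$ at the upper end, respectively. Interpolate linearly to get $a(s)$ and $b(s)$ for $s\in\R$. For $s\in[j,j+1]$, the line
\[
Z_s(t)=a(s)e^{-t}+b(s)e^t
\]
lies in $f_j$ at all levels crossed by both $e_j$ and $e_{j+1}$.

Suppose first that $|a(s)|<e^{-0.05S}|a_j|$ for some $j$ and some $s\in[j,j+1]$. Normalise so that $t_{u_j}=0$, and let $t\in[0.1S,0.105S]$. The section of $f_j$ is a segment whose direction does not depend on $t$. Its ends have modulus at least $e^{-0.12S}$, and it contains the point $Z_s(t)$, of modulus $O(e^{-0.15S})$. So it crosses the circle of radius $e^{-0.13S}$ within $O(e^{-0.02S})$ of two fixed opposite arguments. Lemma \ref{chords} with $\alpha=\pi$ then proves the lemma, with a new value $q\le6$.

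Otherwise $|a(s)|\ge e^{-0.05S}|a_j|$ for all $j$ and $s\in[j,j+1]$. Normalise so that $t_{u_0}=0$. There are at least $0.1\Lambda/q$ consecutive periods throughout which $t_{u_j}\in[0.1S,0.3S]$. For $s$ in this range,
\[
\tfrac12e^{0.05S}\le|a(s)|\le2e^{0.3S},\qquad |b(s)|\le2e^{-1.09S},
\]
while $|a_0|\le2$ and $\frac12e^{-1.01S}\le|b_0|\le2e^{-0.99S}$. Hence
\[
\rho(s):=\frac{a(s)-a_0}{b_0-b(s)}=\frac{a(s)}{b_0}\bigl(1+O(e^{-0.05S})\bigr),
\qquad e^{S}\le|\rho(s)|\le e^{1.4S}.
\]
If $\rho(s)=e^{2t}$ with $t$ real, then $t\in[0.5S,0.7S]$ and $Z_s(t)=Z_0(t)$. The edge $e_0$ would then meet a face $f_j$ of which it is not a side. So $\rho$ is never a positive real number, and $\arg a(s)$ varies by less than $7$ over the whole range. Each period multiplies $a(s)$ by $e^{q(\ell+i\theta)}$, and so changes its argument by one fixed number congruent to $q\theta$. Therefore $\|q\theta\|\le70q/\Lambda$.
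\end{proof}

\begin{lemma}\label{winding}
If $q\ge1$ and $\|q\theta\|\le70q/\Lambda$, then $\Lambda\le(mq)^C$.
\end{lemma}

\begin{proof}
In this proof, polynomial means at most $(mq)^C$.

\emph{Step (i): a small triangulation containing $e$.} Let $\Pi_k$ be the plane $t=k\ell$. Take the convex hull of a large square in $\Pi_0$ and its image in $\Pi_1$. The translates of this polytope form a polyhedron $\lift Q$ with $\{|Z|\le3\}$ in its interior. The quotient $Q$ is a solid torus.

For $j-i\ge R$, let $U_{ij}$ be the union of the non-special tetrahedra whose set of labels is $\{i,j\}$. Every non-special tetrahedron of span at least $R$ lies in some $U_{ij}$. Let $\lift X$ consist of $\del\lift Q$, the special faces and, for each $k$, the closure of the part of $\Pi_k\cap\lift Q$ outside the special tetrahedra and outside all $U_{ij}$ with $i+1<k<j$.

A face with labels $\{i,j\}$ on the boundary of $U_{ij}$ is special, and the sections of $U_{ij}$ by $\Pi_{i+1}$ and $\Pi_j$ lie in $\lift X$. So each complementary component lies in a special tetrahedron, in some $U_{ij}$, or between two consecutive planes $\Pi_k$. Thus $X$ is a wall system.

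Away from $\del\lift Q$, the wall in $\Pi_k$ is bounded by sections of special faces. A given special face contributes for at most $R$ values of $k$, since the tetrahedron on the wall side either has span less than $R$, or lies in some $U_{ij}$ with $k\in\{i+1,j\}$. The wall meets special faces nowhere else. So $X$ has size $O(m)$.

Lemma \ref{walls} gives a linear triangulation $K$ of $Q$, of polynomial size, in which $e$ is an edge path. On each simplex $t$ varies by at most $(\Lambda+1)\ell$. On a simplex containing a point with $|Z|>1$ it varies by at most $\ell$. Subdivide twice, and perturb the vertices so that the axis misses the $1$-skeleton. A small enough perturbation changes these bounds by less than $\ell$.

The sets $\{|Z|\le r\}$ are nested ellipsoids for all $r>0$, so the proof of Lemma \ref{sweep} applies to $V=\{|Z|\le2\}$. It gives solid tori $W_0\subset W_1\subset\dots\subset W=W(V)$, where $W_0$ is a necklace and each step adds one tetrahedron. Let $\Sigma_i=\del W_i$, and let $N$ be the number of simplices of $W$.

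\emph{Step (ii): simple cycles in $\Sigma_i$ wind polynomially often.} Write $q\theta=2\pi p+\kappa$ with $|\kappa|\le70q/\Lambda$. For a loop $c$ missing the core, put
\[
x(c)=\frac1\ell\int_cdt,\qquad y(c)=\frac1{2\pi}\int_c\Bigl(q\,d\phi-\frac\kappa\ell\,dt\Bigr).
\]
If $\int_cd\phi=x\theta+2\pi k$, then $y=px+qk$. So $x$ and $y$ are integers, and two loops in $\Sigma_i$ have algebraic intersection number $\pm(xy'-x'y)/q$. Along an edge missing the axis, $\phi$ varies by less than $\pi$, so the edge contributes $O(q)$ to $y$. Hence $|y(c)|=O(qN)$ for every simple edge cycle $c$ in any $\Sigma_i$.

Choose a simple edge cycle $c_i\subset\Sigma_i$ with $y(c_i)\ne0$, taking $c_0$ to be a meridian. A simple edge cycle $c$ in $\Sigma_i$ or $\Sigma_{i+1}$ is homotopic, off the core, to an edge path in $\Sigma_i$ of length at most $2N$. Therefore
\[
|x(c)y(c_i)-x(c_i)y(c)|\le2qN .
\]
Taking $c=c_{i+1}$ and using $x(c_0)=0$, we get $|x(c_i)/y(c_i)|\le2qN^2$ for all $i$. The same inequality now shows that $x(c)$ is polynomial for every simple edge cycle $c$ in any $\Sigma_i$. This also holds for simple edge cycles in $W_0$, which has a meridian disc as a subcomplex.

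\emph{Step (iii): a height function.} Choose a spanning tree of $\Sigma_i$, or of $W_0$ when $i=0$. Define $h_i$ on the lifted vertices to be constant on each lift of the tree, with $h_i\circ\gamma=h_i+1$. By Step (ii), $h_i$ changes polynomially along each edge.

The difference $h_{i+1}-h_i$ descends to the connected complex $\Sigma_i\cap\Sigma_{i+1}$. After adding a constant to $h_{i+1}$, it is polynomial there. For a lifted vertex of $W$, let $h$ be the value of $h_i$ at the first stage where the vertex appears. The later values of $h_i$ differ from this by a polynomial amount. Every edge of $W$ lies in $W_0$ or in some $\Sigma_i$, so $h$ changes polynomially along every lifted edge of $W$.

Let $u,v$ be the ends of $e$. Since $e$ is a path of at most $N$ edges, $|h(u)-h(v)|$ is polynomial. Now join $u$ to $v$ by a path with interior in $\{1<|Z|<2\}$. The derived vertices of the simplices of $K$ that it crosses give an edge path in $W$, along each edge of which $t$ changes by $O(\ell)$. The function $h-t/\ell$ descends to $W$ and changes polynomially along such edges. After removing loops from the path in $W$, we see that its values at $u$ and $v$ differ polynomially. So $(t_v-t_u)/\ell$ is polynomial, and so is $\Lambda$.
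\end{proof}

\begin{proof}[Proof of Theorem \ref{spiral}]
Either $\Lambda\le1000n^2D$, or Lemmas \ref{rational} and \ref{winding} apply. In both cases $\Lambda\le(m\log\Lambda)^C$, so $\Lambda$ is polynomial. Every edge projects to an interval of length less than $(\Lambda+1)\ell$.
\end{proof}

\subsection{How the edges cross the thick part}

From now on $\tau$ denotes either of the triangulations in Theorem \ref{main}, and $\delta=\epsilon/1000$. The next lemma is a randomised version of the J\o rgensen--Thurston triangulation of the thick part (see \cite{KoR}).

\begin{lemma}\label{thick}
There is a complex $T\subset M$ of $O(m)$ geodesic tetrahedra of diameter at most $4\delta$, in general position with respect to $\tau_1$ and $\tau_2$, such that:
\begin{enumerate}
\item $\{\iota\ge\epsilon/4\}\subset T\subset\{\iota\ge\epsilon/10\}$;
\item a unit ball in $\H^3$ meets $O(1)$ simplices of $\lift T$;
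\item the edges of $T$ meet the faces of $\tau_1$ and $\tau_2$ in $O(m)$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal $\delta$-separated subset of $\{\iota\ge\epsilon/8\}$. It has $O(m)$ points, because $M$ has volume $O(m)$. Move each point independently and uniformly within distance $\delta/10$. Let $\lift T$ consist of the Delaunay tetrahedra of the lifted set that have circumradius at most $2\delta$. General position holds almost surely. Near a point with $\iota\ge\epsilon/4$ the set is $1.1\delta$-dense, so the Delaunay cell containing that point belongs to $\lift T$. This gives (1), and (2) follows from separation.

For each pair of nearby points, the line through them has bounded density with respect to the invariant measure on lines. By Crofton's formula, the segment between them meets the faces of $\tau$, on average, at most $C$ times the area of these faces within $10\delta$ of its ends. The faces have total area $O(m)$, so (3) holds for some choice.
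\end{proof}

Let $F$ be the $2$-skeleton of $T$. The use of real algebraic bounds in the next proof follows \cite{Kup, Scu}, and the estimate in the cusp follows \cite{KR}.

\begin{lemma}\label{length}
The edges of $\tau$ meet $F$ in at most $2^{O(m\log m)}$ points.
\end{lemma}

\begin{proof}
Consider Thurston's edge and completeness equations for the shapes $x_j+iy_j$, together with $y_j\ge0$ and $y_jw_j=1$. This is a system of $O(m)$ integer polynomial conditions in $O(m)$ real variables, with degrees and coefficient bit lengths $O(m)$. In any solution the angle sum at each edge is a positive multiple of $2\pi$. There are as many edges as tetrahedra, so each sum equals $2\pi$. The solution thus defines a complete structure, and is unique by Mostow--Prasad rigidity \cite{Mos, Pra}.

For $s$ equations and weak inequalities in $k$ variables, of degree at most $d$ and with integer coefficients of at most $b$ bits, every bounded component of the solution set lies in the ball of radius $2^{b(sd)^{O(k)}}$ \cite{BR}. Hence the least sine $\mu$ of a dihedral angle satisfies $\log(1/\mu)\le2^{O(m\log m)}$.

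A cusp torus has at most $4m$ triangles. By the sine rule, any two of its edges have lengths within a factor $\mu^{-4m}$, and it has an essential loop of at most $6m$ edges. Follow an edge of $\tau$ towards a cusp, starting where it touches the incircle of an adjacent face. At distance $x$ this face has horocyclic width $e^{-x}$, so $\iota\le6m\mu^{-4m}e^{-x}$. Thus the edge meets $T$ only within a segment of length $2^{O(m\log m)}$. Now apply Lemma \ref{thick}(2).
\end{proof}

\begin{lemma}\label{powers}
Let $\Phi$ be a triangle of $\lift T$ and let $1\ne g\in\Gamma$. If an edge of $\lift\tau$ crosses $\Phi,g\Phi,\dots,g^k\Phi$ in this order, then $k$ is polynomial.
\end{lemma}

\begin{proof}
Let $y_j$ be the crossing points. Then $d(y_j,g^jy_0)\le4\delta$ and $\iota(y_0)\ge\epsilon/10$, so the $y_j$ are at least $\epsilon/20$ apart.

If $g$ is parabolic, let $\rho$ be the exponential of a Busemann function at its fixed point. Otherwise let $\rho$ be $\sinh^2$ of the distance to its axis. Along a geodesic, $\rho''\ge\rho$. If $g$ is parabolic, or $y_0$ is at least $10\delta$ from the axis, the values $\rho(y_j)$ agree up to a bounded factor. Comparing the middle value with the two outer ones then bounds $k$ by a constant.

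In the remaining case the axis contains a point with $\iota\ge\epsilon/20$. If the corresponding primitive geodesic has length $\ell$, the edge projects to an interval of length at least $k\ell-8\delta$. Theorem \ref{spiral} completes the proof.
\end{proof}

\subsection{Compressing the overlay}

\begin{theorem}\label{chain}
There is a sequence of linear triangulations of $M$, of polynomial length, that starts with $\tau$ and ends with a triangulation whose $2$-skeleton contains $F$, in which consecutive terms have a common linear subdivision of polynomial size.
\end{theorem}

\begin{proof}
\emph{Step (i): the parallel part of the overlay.} We work in $\H^3$. A tetrahedron of $\lift\tau$ meets the triangles of $\lift T$ in convex polygons with boundedly many sides. By Lemma \ref{thick}, only $O(m)$ orbits of these polygons touch an edge of $\lift T$. The others are disjoint normal triangles and quadrilaterals.

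A \emph{rod} is a region of a tetrahedron between two parallel normal discs that has no point of $\lift F$ in its interior. A \emph{stack} is a maximal sequence of rods placed end to end. A family of parallel discs is interrupted only by the exceptional polygons, so there are $O(m)$ stacks.

Let $B$ be the union of the boundaries of the $3$-cells of the overlay that are not rods. It contains polynomially many polygons of $\lift F$, namely the exceptional ones and the normal discs that do not lie between two rods. Every other cell of $B$ is incident to one of these or is a whole simplex of $\lift\tau$. So $B$ has polynomially many cells.

Each $2$-cell not in $B$ lies between two rods. We call it a \emph{gate} if it lies in $\lift F$, and a \emph{pane} if it is a rectangle in a face of $\lift\tau$. A \emph{strip} is a maximal sequence of panes placed end to end. It has a single stack on each side and its ends lie in $B$, so there are polynomially many strips.

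\emph{Step (ii): deleting gates.} At each stage some gates are designated as \emph{cuts}. They divide the stacks into \emph{blocks}. Each strip has a \emph{live} part, which is an interval of panes, and its other panes are \emph{dead}. We maintain the following property.
\begin{quote}
The live part of a strip runs along a whole number of blocks on each side, and the blocks on its two sides begin and end at the same places.
\end{quote}
At stage $0$ every gate is a cut and every pane is live.

The ends of a block lie in two distinct triangles of $\lift T$. No nontrivial element of $\Gamma$ preserves such a pair. So we may choose one triangle from each pair, equivariantly, independently for different orbits, and uniformly at random. Let each block point towards its chosen triangle. To pass to the next stage, delete every cut towards which both adjacent blocks point. Two consecutive cuts are never both deleted.

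Inside the live part of a strip, the cuts on the two sides are treated alike. If a cut at an end of the live part is deleted on either side, declare the panes along the block at that end dead. This restores the property above. So at most two blocks of each strip die at each stage.

Consider a cut in a triangle $\Phi_1$, between blocks whose other ends lie in $\Phi_0$ and $\Phi_2$. It is deleted with probability $1/4$, unless $\{\Phi_0,\Phi_1\}$ and $\{\Phi_1,\Phi_2\}$ lie in one orbit. In that case some $g\in\Gamma$ has $g\Phi_0=\Phi_1$ and $g\Phi_1=\Phi_2$, and we call the cut \emph{periodic}. Consecutive periodic cuts have the same $g$, and an edge of $\lift\tau$ runs along the whole stack. By Lemma \ref{powers}, at most $k$ consecutive cuts are periodic, where $k$ is polynomial.

If there are at least $2k$ times as many cuts as stacks, then some choice therefore deletes at least a fraction $1/(8k+8)$ of the cuts. By Lemma \ref{length}, after $O(km\log m)$ stages only polynomially many cuts remain. In one last stage we delete no cuts and declare all panes dead.

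Let $X_i$ be the union of $B$, the cuts and the dead panes at stage $i$. The first of these sets contains $F$, and the last contains the $2$-skeleton of $\tau$.

\emph{Step (iii): each $X_i$ is a wall system.} A complementary component either lies in a single tetrahedron, or is a union of blocks joined across live panes. Blocks joined in this way have their ends in the same pair of triangles of $\lift T$. The stabiliser of the component preserves this pair, so it is trivial.

\emph{Step (iv): $X_i\cup X_{i+1}$ has polynomial size.} This set consists of $B$, the cuts of stage $i$ and the dead panes of stage $i+1$. We use these meanings of cut and dead in this step. The dead panes of a strip form at most two convex quadrilaterals. Polynomially many cuts are adjacent to them: $O(i+1)$ for each strip, or at most all the remaining cuts at the last stage.

Call a common side of a gate and a pane \emph{active} if it ends a dead quadrilateral, or is adjacent to both a cut and a dead pane. There are polynomially many active sides. Any other such side outside $B$ is surrounded by two gates and two panes. Either both panes are dead and neither gate is a cut, or both panes are live and the gates are both cuts or both not. In each case $X_i\cup X_{i+1}$ is locally a plane or empty there.

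So $X_i\cup X_{i+1}$ can end or branch only along the edges of $B$, the active sides, and the sides of dead quadrilaterals that lie on edges of $\lift\tau$. Suppose that one of the latter meets a cut at a point outside $B$. Turn around this point, starting from the cut, until first reaching a dead pane. All the gates passed are cuts, so the point is an end of an active side. The segments listed thus form a graph of polynomial size. The rest of $X_i\cup X_{i+1}$ consists of planar regions, each within one triangle of $\lift T$ or $\lift\tau$, which we can cut into polynomially many convex polygons.

Finally, let $K_i$ be the triangulation given by Lemma \ref{walls}(1) for $X_i\cup X_{i+1}$. The $2$-skeleton of $K_0$ contains $F$. Those of $K_i$ and $K_{i+1}$ both contain $X_{i+1}$. That of the last $K_i$ contains the $2$-skeleton of $\tau$, which is itself a wall system. Lemma \ref{walls}(2) provides the common subdivisions.
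\end{proof}

\section{Bound on Pachner moves}

We now count moves. Subdivisions are handled as in \cite{KP, KR}, but for the Margulis tubes we need cells more general than tetrahedra.

\begin{definition}
A \emph{cellulation} of $M$ is a finite set of balls, each with its boundary divided into polygons by a connected graph, with the polygons glued in pairs to give $M$ and its cusp vertices. We require every edge to have degree at least two. The \emph{size} of a cellulation $Y$ is the number of tetrahedra in $\beta Y$. A subdivision of $Y$ is \emph{collapsible} if each ball of $Y$, before gluing, inherits a cell structure that collapses to a point.
\end{definition}

The following is the argument of \cite[Lemma 5.7]{Lic}.

\begin{lemma}\label{star}
Suppose that $W'$ is obtained from $W$ by a shelling with $k$ tetrahedra, and that $W$ is a cone on its boundary. Then $k$ Pachner moves turn $W'$ into the cone on its boundary. A shellable ball with $k$ tetrahedra is $k$ moves from the cone on its boundary.
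\end{lemma}

\begin{proof}
A tetrahedron attached to a cone along one, two or three faces is absorbed into the cone by a $2$--$3$, $3$--$2$ or $4$--$1$ move. For a ball, begin with a $1$--$4$ move.
\end{proof}

\begin{lemma}\label{subdiv}
Each of the following pairs is related by $O(n)$ Pachner moves:
\begin{enumerate}
\item $K$ and $\beta K$, where $K$ is a triangulation of size $n$ with all edge degrees at least two;
\item a linear triangulation and a linear subdivision of it of size $n$;
\item $\beta Y$ and $\beta Y'$, where $Y'$ is a collapsible subdivision of $Y$ of size $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a triangulation $K$ of size $O(n)$ subdivides $Y$, and that each ball of $Y$ inherits a shellable triangulation. Use Lemma \ref{star} to replace each ball by a cone. The tetrahedra on a face of $Y$ now form the suspension of a triangulated disc. This is shellable, so we replace it by a cone with apex in the face. The tetrahedra on an edge of $Y$ then form the join of an arc and a circle, which we replace by a cone with apex in the edge. The result is $\beta Y$, and we have used $O(n)$ moves.

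Taking $Y=K$ gives (1). Adiprasito and Benedetti \cite{AB} proved that the derived subdivision of any linear subdivision of a convex $3$-polytope is shellable. With (1), this gives (2).

For (3), each ball of $Y$ inherits a collapsible simplicial triangulation $P$ from $\beta^2Y'$. It suffices to show that $\beta^2P$ is shellable. Build $P$ from a vertex by elementary expansions. The star of this vertex in $\beta^2P$ is shellable. When $\lambda'$ is added with free face $\lambda$, apply Lemma \ref{vertex} in $\beta P$ to $\hat\lambda'$ and then to $\hat\lambda$. The earlier parts of their links are $\del\lambda'$ minus the interior of $\lambda$, and a cone with apex $\hat\lambda'$. Both are contractible.
\end{proof}

In the next lemma we use the relative form of Pachner's theorem: two simplicial triangulations of a compact PL manifold that agree on its boundary are related by Pachner moves in its interior \cite{Cas}.

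\begin{lemma}\label{tori}
Let two simplicial triangulations of $M$, each of size at most $n$, agree outside the interior of a solid torus $W$. Suppose that in each of them $W$ is obtained from a necklace by shelling. Then they are related by $n^{O(1)}$ Pachner moves.
\end{lemma}

\begin{proof}
We bring both to the same form by $n^{O(1)}$ replacements, among cellulations of size $n^{O(1)}$. Each replacement costs $n^{O(1)}$ moves on derived subdivisions.

\emph{Step (i): collars.} Consider graphs in a torus whose faces are discs and whose vertices have valence at least three. Write $G\le G'$ if $G'$ subdivides $G$. In that case let $[G,G']$ be the product of $G$ and its faces with an interval, with the top subdivided by $G'$. Let $[G',G]$ be the same collar upside down, and let longer brackets denote collars stacked in order.

If $G\le G_j$ for all $j$, then $[G_0,\dots,G_k]$ is a collapsible subdivision of a collar with one ball over each face of $G$, as one sees by collapsing from the top down. By Lemma \ref{subdiv}(3), two stacks with the same ends can replace each other whenever a single graph is coarser than all their terms.

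Let $\Sigma$ be a triangulated torus. A spanning tree of its dual graph determines a \emph{spine} $\Theta\le\Sigma$ with one face: delete the edges crossed by the tree, prune hanging trees, and forget vertices of valence two. Any two spanning trees are related by at most $n$ exchanges of a single edge. If $\Theta$ and $\Theta'$ are related by an exchange, then $\Theta,\Theta'\le H\le\Sigma$ for a graph $H$ with two faces, and hence at most four vertices. So we can make the replacements
\begin{equation}\label{exchange}
[\Theta,\Sigma]\longrightarrow[\Theta,H,\Sigma]\longrightarrow[\Theta,H,\Theta',\Sigma].
\end{equation}

\emph{Step (ii): standard solid tori.} Isotopy classes of spines are the vertices of a tree, namely the derived subdivision of the tree dual to the Farey tessellation. The spines containing a meridian of $W$ form a line in it. For $\Theta$ on this line, let $S(\Theta)$ be the solid torus with boundary graph $\Theta$, one meridian disc and one ball. Fix a cellulated collar of bounded size for each edge of the tree. For a general $\Theta$, build $S(\Theta)$ by starting at the nearest point of the line and stacking these collars along the path to $\Theta$.

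An exchange moves a spine a bounded distance in the tree. So $S(\Theta)\cup[\Theta,H,\Theta']$ and $S(\Theta')$ differ only in a collar, or a solid torus, of bounded size. There are finitely many types of such pairs. By the relative Pachner theorem, applied to second derived subdivisions, one can replace the other at bounded cost. Together with \eqref{exchange}, this lets us replace $S(\Theta)\cup[\Theta,\Sigma]$ by $S(\Theta')\cup[\Theta',\Sigma]$ for any spine $\Theta'$ of $\Sigma$, using at most $n$ exchanges.

\emph{Step (iii): following the shelling.} Let $W_0\subset W_1\subset\dots\subset W$ be one of the two shellings. We claim that $W_i$ can be replaced by $S(\Theta)\cup[\Theta,\del W_i]$.

Let $E$ be one of the discs between the balls of the necklace $W_0$, and choose a spine $\Theta\supset\del E$ of $\del W_0$. Both $W_0$ and $S(\Theta)\cup[\Theta,\del W_0]$ are collapsible subdivisions of the cellulation with boundary $\del W_0$, one further face $E$ and one ball. This proves the claim for $i=0$.

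The next tetrahedron is attached along a disc in $\del W_i$. By Step (ii) we may change $\Theta$ so that it misses the interior of this disc. The union of $[\Theta,\del W_i]$ and the tetrahedron is then a collapsible subdivision of $[\Theta,\del W_{i+1}]$. This proves the claim for all $i$.

We use $O(n^2)$ exchanges in all, so the solid tori $S(\Theta)$ that occur have size $O(n^2)$. At the end, change to the same spine of $\del W$ for both triangulations. The two cellulations of $W$ then agree up to a homeomorphism fixing $\del W$, and such a homeomorphism is isotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{chain} and Lemma \ref{subdiv}(2), each $\tau_i$ is related by polynomially many moves to a linear triangulation $K^i$, of polynomial size, whose $2$-skeleton contains $F$.

Each tetrahedron of $T$ is a union of tetrahedra of $K^i$. So the overlay of $K^1$ and $K^2$ within $T$ has polynomial size. Triangulate it, and extend this subdivision over the rest of each $K^i$ by coning. Then take second derived subdivisions. Perturb the material vertices slightly, in the same way on $T$, so that the $1$-skeleta miss the cores of the Margulis tubes. At polynomial cost, we have made $K^1$ and $K^2$ simplicial and equal on $T$.

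Let $V$ range over the components of $\{\iota\le\epsilon/2\}$ that are not contained in $T$. Each is a cusp neighbourhood or a round tube of positive radius. By Lemma \ref{thick}, a simplex of $K^i$ that is not in $T$ lies in the interior of some $V$, and the simplices in $T$ have diameter less than $5\delta$. Hence all simplices that meet $V$ lie in the component of $\{\iota<\epsilon\}$ containing $V$. The regions $W(V)\subset\beta^2K^i$ are therefore disjoint, and Lemma \ref{sweep} applies to each of them.

A simplex that misses every $V$ has its whole star in $T$. So $\beta^2K^1$ and $\beta^2K^2$ have the same regions $W(V)$, and agree outside their interiors. If $V$ is a cusp neighbourhood, Lemmas \ref{sweep} and \ref{star} turn both triangulations of $W(V)$ into the cone on $\del W(V)$. If $V$ is a tube, Lemmas \ref{sweep} and \ref{tori} relate the two triangulations of $W(V)$. There are polynomially many regions, and each needs polynomially many moves.
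\end{proof}

\begin{proof}[Proof of Corollary \ref{np}]
If the manifolds are isometric, Theorem \ref{main} gives at most $m^C$ moves followed by a combinatorial isomorphism. This certificate can be checked in polynomial time, and there are $2^{m^{O(1)}}$ candidates for it. Conversely, such a certificate shows that the manifolds are homeomorphic, and so isometric by \cite{Mos, Pra}. The statement about knots follows from \cite{GL}.
\end{proof}

\begin{thebibliography}{AHT06}

\bibitem[AB17]{AB}
K.~Adiprasito and B.~Benedetti.
Subdivisions, shellability, and collapsibility of products.
{\em Combinatorica}, 37:1--30, 2017.

\bibitem[AB20]{AB2}
K.~Adiprasito and B.~Benedetti.
Collapsibility of CAT(0) spaces.
{\em Geom. Dedicata}, 206:181--199, 2020.

\bibitem[AHT06]{AHT}
I.~Agol, J.~Hass and W.~Thurston.
The computational complexity of knot genus and spanning area.
{\em Trans. Amer. Math. Soc.}, 358:3821--3850, 2006.

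\bibitem[BR10]{BR}
S.~Basu and M.-F. Roy.
Bounding the radii of balls meeting every connected component of semi-algebraic sets.
{\em J. Symbolic Comput.}, 45:1270--1279, 2010.

\bibitem[Bel16]{Bel}
M.~C. Bell.
Simplifying triangulations.
arXiv:1604.04314.

\bibitem[Cas95]{Cas}
M.~R. Casali.
An equivalence criterion for PL-manifolds.
{\em Rend. Sem. Mat. Univ. Politec. Torino}, 53:55--61, 1995.

\bibitem[CL14]{CL}
A.~Coward and M.~Lackenby.
An upper bound on Reidemeister moves.
{\em Amer. J. Math.}, 136:1023--1066, 2014.

\bibitem[DD16]{DD}
B.~Dadd and A.~Duan.
Constructing infinitely many geometric triangulations of the figure eight knot complement.
{\em Proc. Amer. Math. Soc.}, 144:4545--4555, 2016.

\bibitem[Ge26]{Ge}
H.~Ge.
Geometric ideal triangulations of hyperbolic 3-manifolds.
arXiv:2609.27635.

\bibitem[GL89]{GL}
C.~McA. Gordon and J.~Luecke.
Knots are determined by their complements.
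{\em J. Amer. Math. Soc.}, 2:371--415, 1989.

\bibitem[Je\.z16]{Jez}
A.~Je\.z.
Recompression: a simple and powerful technique for word equations.
{\em J. ACM}, 63(1), Article 4, 2016.

\bibitem[KP19]{KP}
T.~Kalelkar and A.~Phanse.
An upper bound on Pachner moves relating geometric triangulations.
arXiv:1902.02163.

\bibitem[KR20]{KR}
T.~Kalelkar and S.~Raghunath.
Bounds on Pachner moves and systoles of cusped 3-manifolds.
arXiv:2007.02781.

\bibitem[KoR12]{KoR}
T.~Kobayashi and Y.~Rieck.
A linear bound on the tetrahedral number of manifolds of bounded volume (after J\o rgensen and Thurston).
arXiv:1205.2441.

\bibitem[Kup19]{Kup}
G.~Kuperberg.
Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization.
{\em Pacific J. Math.}, 301:189--241, 2019.

\bibitem[Lac26]{Lac}
M.~Lackenby.
A polynomial upper bound on Reidemeister moves for each link type.
arXiv:2602.09923.

\bibitem[Lic99]{Lic}
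W.~B.~R. Lickorish.
Simplicial moves on complexes and manifolds.
{\em Geom. Topol. Monogr.}, 2:299--320, 1999.

\bibitem[Mij05]{Mij}
A.~Mijatovi\'c.
Simplicial structures of knot complements.
{\em Math. Res. Lett.}, 12:843--856, 2005.

\bibitem[Mos73]{Mos}
G.~D. Mostow.
{\em Strong rigidity of locally symmetric spaces}.
Princeton University Press, 1973.

\bibitem[Pra73]{Pra}
G.~Prasad.
Strong rigidity of $\mathbf{Q}$-rank $1$ lattices.
{\em Invent. Math.}, 21:255--286, 1973.

\bibitem[Scu21]{Scu}
J.~Scull.
The homeomorphism problem for hyperbolic manifolds I.
arXiv:2108.00779.

\bibitem[Whi39]{Whi}
J.~H.~C. Whitehead.
Simplicial spaces, nuclei and $m$-groups.
{\em Proc. London Math. Soc.}, 45:243--327, 1939.

\end{thebibliography}

\end{document}
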